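\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\begin{document}

\title[Attached discs and envelopes of holomorphy]{Attached analytic discs on the boundary of envelopes of holomorphy in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D_t=\{\varphi<t\}$ be the sublevel sets of a Lipschitz exhaustion of $\C^2$. For almost every $t$, we show that a dense set of points of the free boundary of the envelope of holomorphy of $D_t$ lie on analytic discs which run in this boundary and are attached to $\{\varphi=t\}$ (Theorem~1.1). Nothing is assumed about the Levi form or the topology of $D_t$, and the envelope may have infinitely many sheets. The proof rests on a pointwise criterion for a hull to contain an attached disc. The same criterion fills almost every closed surface, of any genus, in a strictly pseudoconvex boundary.
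\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{11cm}\scriptsize
\centerline{\bf Table of contents}\smallskip
1.~Introduction\\
2.~Description of the proof of Theorem~1.1 and organization of the paper\\
3.~Construction of a plurisubharmonic barrier\\
4.~Two maximum principles\\
5.~Discs generated by the flow of a peak function\\
6.~From local discs to attached discs: proof of Theorem~1.2\\
7.~End of proof of Theorem~1.1\\
8.~Proof of Corollary~1.3\\
9.~An example of an exceptional domain\\
10.~References
\end{minipage}
\end{center}

\section*{\S1. Introduction}

Analytic discs are the main instrument for continuing holomorphic and CR functions. J.~Merker and E.~Porten [MP], for instance, remove closed subsets of totally real surfaces in hypersurfaces of $\C^2$ by moving half-attached discs, without any assumption of pseudoconvexity. B.~J\"oricke [J] later proved that in dimension two discs account for all continuation: every point of the envelope of holomorphy of a domain lies on a disc with boundary in the domain.

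Much less is known about the opposite question, which underlies any attempt to characterize removable singularities: \emph{what makes the continuation stop?} In the nonremovable examples of [MP] the obstacle is a complex hypersurface. In the envelopes that have been computed, it is typically a Levi-flat wall, made of curves which end on the boundary of the initial domain. Such a wall is expected in general, since a smooth piece of the free boundary of an envelope can be neither strictly pseudoconcave nor strictly pseudoconvex. But this boundary has no known regularity, the envelope may have many sheets, and the examples of G.~Stolzenberg [Sz] and J.~Wermer [W] give obstacles containing no complex curve. We prove that in $\C^2$ the expected picture is correct for almost every member of an arbitrary Lipschitz family of domains.

We need some terminology. Let $\pi:E\to\C^2$ be an unramified Riemann domain. For $x\in E$, let $\delta(x)$ be the radius of the largest schlicht ball centered at $x$. The points of this ball are written $x+y$, with $|y|<\delta(x)$. A \textsl{contact point} of $x$ is a point $b=\pi(x)+\delta(x)e$, with $|e|=1$, such that $\delta(x+\ell e)\to0$ as $\ell\uparrow\delta(x)$. It is thus a place where the largest ball meets the boundary of $E$.

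Let $\Delta$ be the unit disc. A bounded holomorphic map $\gamma:\Delta\to\C^2$ is \textsl{attached} to a closed set $\Sigma$ if almost all its radial limits lie in $\Sigma$. It is a \textsl{boundary disc} of $E$ if it is nonconstant and if there are holomorphic maps $g_j:\Delta\to E$ with $\pi\circ g_j\to\gamma$ and $\delta\circ g_j\to0$, locally uniformly. When $E\subset\C^2$, a boundary disc lies in $\partial E$. Our main result is the following.

\begin{stmt}{Theorem 1.1}
Let $\varphi:\C^2\to\R$ be a Lipschitz function with bounded sublevel sets. Put $D_t=\{\varphi<t\}$ and $\Sigma_t=\{\varphi=t\}$, and let $E_t$ be the envelope of holomorphy of $D_t$. For almost every $t$ and almost every $x\in E_t$, each contact point $b\notin\Sigma_t$ of $x$ is the center of a boundary disc $\gamma$ of $E_t$ which is attached to $\Sigma_t$ and satisfies $\gamma'(0)\ne0$. The centers $g_j(0)$ may be taken on the radius from $x$ to $b$.
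\end{stmt}

Every boundary point of $E_t$ is approached by contact points of such $x$. In particular, if $E_t$ is schlicht, the discs contained in $\partial E_t$ and attached to $\Sigma_t$ cover a dense subset of $\partial E_t\setminus\Sigma_t$. Any bounded open set $D$ is the member $D_0$ of such a family, namely the family of its parallel domains. For example, $D$ may be a one-sided neighborhood of $M\setminus C$, where $M$ is any hypersurface and $C$ any closed subset. The $\mathcal W$-removability of $C$ in the sense of [MP] is a property of the envelopes of such sets. Theorem~1.1 says that, after an arbitrarily small generic shrinking of $D$, the free boundary which blocks the extension is densely covered by attached discs.

Let us recall the background. As far as we know, discs in the boundary of an envelope or of a hull have been obtained under two kinds of hypotheses. The first kind is topological, and permits a continuity method. It covers generic spheres in strictly pseudoconvex boundaries (E.~Bedford and B.~Gaveau [BG], E.~Bedford and W.~Klingenberg [BK], N.~Kruzhilin [K]), tori fibered over the circle (F.~Forstneri\v c [F], Z.~S\l odkowski [Sl]), and totally real tori unknotted in $S^3$ (J.~Duval and D.~Gayet [DG]). The second kind requires the boundary to be locally a graph, as in N.~Shcherbina's theorem [Sh] and its recent application by S.~Nemirovski, J.~Reppekus and N.~Shcherbina [NRS]. For general data, Z.~S\l odkowski and G.~Tomassini [ST] construct weak solutions of the Levi equation. Their level sets have the local maximum property (\emph{see} also [DT]), but this property does not by itself provide curves. The discs of [J] and of E.~Poletsky [P] exist in full generality, but they may degenerate to constants when their centers approach the boundary.

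Theorem~1.1 will be deduced from a criterion for analytic structure in hulls. We state it here in $\C^2$; the version for Riemann domains is Theorem~6.2. For a compact set $K$, let $K^\varepsilon$ be its closed $\varepsilon$-neighborhood and $\wh K$ its polynomial hull.

\begin{stmt}{Theorem 1.2}
Let $K\subset\C^2$ be compact and let $p\in\wh K\setminus K$. Assume that
\[
\liminf_{\varepsilon\to0}\ \varepsilon^{-1}\dist\big(p,\,\C^2\setminus\wh{K^\varepsilon}\big)<\infty .
\]
Then $p$ is the center of a holomorphic disc $\gamma:\Delta\to\partial\wh K\setminus K$ which is attached to $K$ and satisfies $\gamma'(0)\neq0$.
\end{stmt}

Thus a hull without analytic structure must be unstable at each of its points outside $K$. In a Lipschitz family, such instability can occur only rarely. We write $\mathsf H^3$ for three-dimensional Hausdorff measure.

\begin{stmt}{Corollary 1.3}
\textup{\textbf{(a)}} Let $K\subset\C^2$ be compact. For almost every $\varepsilon>0$, $\mathsf H^3$-almost every point of $\partial\wh{K^\varepsilon}\setminus K^\varepsilon$ is the center of a nonconstant disc lying in $\partial\wh{K^\varepsilon}$ and attached to $K^\varepsilon$.

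\textup{\textbf{(b)}} Let $\Omega\Subset\C^2$ be strictly pseudoconvex with $\mathcal C^2$ boundary, let $f\in\mathcal C^2(\partial\Omega)$, and let $\wh K_t$ be the $\mathcal O(\ov\Omega)$-hull of $K_t=\{f\le t\}$. For almost every $t$, $\mathsf H^3$-almost every point of $\Omega\cap\partial\wh K_t$ is the center of a nonconstant disc lying in $\Omega\cap\partial\wh K_t$ and attached to $\{f=t\}$.

In both cases these centers are dense in the boundary under consideration.
\end{stmt}

In (b), the set $\Omega\setminus\wh K_t$ is exactly the region to which all CR functions on $\partial\Omega\setminus K_t$ extend ([St], Chapter~5). The surfaces $\{f=t\}$ may have any genus and any knot type. So (b) is a filling theorem in the spirit of [BK], with a weaker conclusion but with no restriction on the topology.

Two limitations should be stated. First, the exceptional parameters in Theorem~1.1 cannot be removed (\S9), and we do not decide whether a given domain with smooth boundary can be exceptional. In particular, we do not characterize removability for one prescribed singular set. Second, our discs are attached almost everywhere, and no continuity up to the unit circle is claimed.

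\section*{\S2. Description of the proof of Theorem~1.1 and organization of the paper}

\subsection*{2.1. Level curves of a peak function}
Suppose that the hull of $K^r$ extends only a distance $O(r)$ beyond a point $p\in\wh K$. We build a maximal plurisubharmonic function $w$ which is bounded on $\wh K$ and grows at the scale $r$ near $p$. Then $L^2$ estimates give a holomorphic function $P$ which is bounded where $w$ is bounded, and whose gradient near $p$ has size $1/r$. The vector field
\[
Y=r\,\big(P_{z_2}\,\partial_{z_1}-P_{z_1}\,\partial_{z_2}\big)
\]
is therefore of unit size.

The obvious bound for $Yw$ is $O(1/r)$. The main point of the paper is that the maximality of $w$ improves it to $O(1)$. The complex flow of $Y$ then remains for a definite time in a region where $w$ is bounded. As $r\to0$, it produces a disc of definite size in $\wh K$.

\subsection*{2.2. Origin of the tools}
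The regularity of $w$ is obtained by the translation argument of E.~Bedford and B.~A.~Taylor [BT], in the form used for obstacles by R.~Berman [Be]. The construction of $P$ from the theorems of L.~H\"ormander and of T.~Ohsawa and K.~Takegoshi is customary in estimates of Bergman kernels. The bound on $Yw$ follows S.~Bernstein's method of auxiliary functions. It is guided by the classical fact that the gradient of a smooth solution of $(dd^cw)^2=0$ is holomorphic along the leaves of the foliation of E.~Bedford and M.~Kalka [BKa]. For leaves at lower regularity, \emph{see} [Du] and [YY]; no such result is used here.

\subsection*{2.3. Organization of the paper}
Sections~3, 4 and~5 construct the local disc, with a size which does not depend on the Riemann domain. Section~6 continues it to an attached disc. In Section~7 we apply this to hulls exhausting an envelope, and we let the discs tend to its boundary. Section~8 proves Corollary~1.3, and Section~9 gives the example.

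\section*{\S3. Construction of a plurisubharmonic barrier}

\subsection*{3.1. Preliminary}
In \S\S3--6, $\pi:E\to\C^2$ is a Stein Riemann domain with the flat metric, and derivatives are taken in the coordinates $z=\pi(x)$. We abbreviate plurisubharmonic to psh. The Levi form of $v$ is $Lv(\xi)=\sum v_{z_j\bar z_k}\xi_j\bar\xi_k$. An inequality $Lv\ge F$ refers to all unit vectors $\xi$.

Let $K\subset E$ be compact, let $\wh K$ be its $\mathcal O(E)$-hull, and put $\delta(K)=\min_K\delta$. For $\varepsilon<\delta(K)$, put $K^\varepsilon=\{x+y:x\in K,\ |y|\le\varepsilon\}$. Let $d_\varepsilon(x)$ be the radius of the largest open ball centered at $x$ and contained in $\wh{K^\varepsilon}$. We use the following classical facts ([H], Chapters~4 and~5).
\begin{itemize}
\item[\bf (F1)] $\wh K$ is compact and $\delta(\wh K)=\delta(K)$. Taking hulls commutes with decreasing intersections of compact sets.
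\item[\bf (F2)] A continuous psh function on $E$ has the same maximum on $\wh K$ as on $K$. There is a smooth psh exhaustion $\psi\ge0$ of $E$ vanishing near $\wh K$.
\item[\bf (F3)] $(\wh K)^\varepsilon\subset\wh{K^\varepsilon}$. This follows from the Oka--Weil theorem applied to the functions $F(\cdot+y)$, $F\in\mathcal O(E)$.
\item[\bf (F4)] The interior of $\wh{K^\varepsilon}$ is pseudoconvex, so that $-\log d_\varepsilon$ is psh there.
\end{itemize}
By (F3), $d_\varepsilon\ge\varepsilon$ on $\wh K$. We define the \textsl{slope} of the hull at $x\in\wh K$ by
\[
\sigma_K(x)=\limsup_{\varepsilon\to0}\ \varepsilon/d_\varepsilon(x)\ \in[0,1].
\]
It vanishes at interior points of $\wh K$.

\begin{stmt}{Proposition 3.2}
For every $\sigma\in(0,1)$ there is $c(\sigma)>0$, independent of $E$ and $K$, with the following property. Let $p\in\wh K$ satisfy $\sigma_K(p)>\sigma$. Let $d>0$, and assume that the component $U$ of $\pi^{-1}(B(\pi(p),d))$ containing $p$ does not meet $K$. Then there is a holomorphic map $g:\Delta\to\wh K\cap U$ with $g(0)=p$ and $|g'(0)|\ge c(\sigma)\,d$.
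\end{stmt}

The proof occupies \S\S3--5. We normalize $\pi(p)=0$ and $d=1$.

\subsection*{3.3. The barrier}
Fix $\varepsilon_0>0$ with $\varepsilon_0<1/8$ and $4\varepsilon_0<\delta(K)$. Let $\psi\ge0$ be a smooth psh exhaustion vanishing near $\wh{K^{2\varepsilon_0}}$. Let $\chi$ be smooth with compact support, with $0\le\chi\le1$ and $\chi=1$ on $\{\psi\le1\}$. Fix an open set $G\Subset E$ containing the support of $\chi$.

Let $\lambda$ be a large parameter; how large may depend on all these data. Put $\Lambda=e^{\lambda\varepsilon_0}$ and $\kappa=\min(\dist(\cdot,K),\varepsilon_0)$. Let $e_\lambda$ be the convolution of $e^{\lambda\kappa}$ with a standard mollifier of radius $1/\lambda$, extended by the constant $\Lambda$ outside $K^{2\varepsilon_0}$. Define
\[
\Phi=\chi e_\lambda+\Lambda\psi,\qquad u=\sup\{v:\ v\text{ psh on }E,\ v\le\Phi\}.\tag{3.4}
\]
We have $\Phi=e_\lambda$ on $K^{2\varepsilon_0}$, and $\Phi=\Lambda(\chi+\psi)\ge\Lambda$ elsewhere. Hence $\Phi\ge\max(1,e^{\lambda\kappa-1})$ on $E$. For large $\lambda$, we also have $|\nabla\Phi|\le C_0\lambda\Phi$ and $|\nabla^2\Phi|\le C_0\lambda^2\Phi$ on a fixed neighborhood of $\ov G$, with an absolute constant $C_0$.

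The function $u$ is psh and $u\ge\max(1,\Lambda\psi)$. In particular $u=\Phi$ outside the support of $\chi$. Put
\[
W=\{x\in U:\ |\pi(x)|<3/4,\ u(x)<\Lambda/2\}.
\]
Then $\ov W$ lies in the fixed compact set $\{\psi\le1/2\}\subset G$. We call $\ov W\cap\{u=\Lambda/2\}$ the \textsl{top} of $W$.

\begin{stmt}{Lemma 3.5}
There is an absolute constant $c_0>0$ such that, with $r=c_0/\lambda$, the following hold.
\begin{itemize}
\item[\bf (i)] $u$ is continuous on $E$ and of class $\mathcal C^{1,1}$ on $G$, where $|\nabla u|\le u/(2r)$ and $|\nabla^2u|\le u/r^2$.
\item[\bf (ii)] Let $0\le s\le\varepsilon_0$. Then $u\le e^{\lambda s+1}$ on $\wh{K^s}$, while $\liminf_{\lambda\to\infty}\lambda^{-1}\log u(x)\ge s$ for every $x\in G\setminus\wh{K^s}$.
\item[\bf (iii)] If $O\subset W$ is open and $v\in\mathcal C(\ov O)$ is psh in $O$, then $v-u$ attains its maximum on $\partial O$.
\end{itemize}
\end{stmt}

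\begin{proof}
Let $v$ be psh and $\le\Phi$ near $\ov G$. Since $u=\Phi$ near $\partial G$, the function equal to $\max(u,v)$ in $G$ and to $u$ outside competes in (3.4). Hence $v\le u$ in $G$.

For small $y$, apply this remark to
\[
e^{-C_0\lambda|y|}\,u(x+y)\qquad\text{and}\qquad\frac{u(x+y)+u(x-y)}{2\,(1+2C_0\lambda^2|y|^2)} .
\]
The first function gives $|\nabla u|\le C_0\lambda u$. The second bounds all pure second derivatives of $u$ from above by $4C_0\lambda^2u$. As the Laplacian of $u$ is nonnegative, they are also bounded below by a multiple of $-\lambda^2u$. This proves (i).

The upper bound in (ii) holds on $K^s$, hence on its hull by (F2). If $x\notin\wh{K^s}$, choose $F\in\mathcal O(E)$ with $|F|\le1$ on $K^s$ and $|F(x)|>1$. Choose $\eta>0$ with $\eta\log^+|F|\le e^{-1}$ near $\ov G$. The remark applies to $\eta e^{\lambda s}\log^+|F|$ and gives the lower bound.

Finally, $\ov W$ does not meet $K^{2\varepsilon_0}$, since otherwise a segment would join $U$ to $K$ over the unit ball. So $\Phi\ge u+\Lambda/2$ on $\ov W$. If (iii) failed, we could choose $m$ with
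\[
\max_{\partial O}(v-u)<m<\max_{\ov O}(v-u)<m+\Lambda/2 .
\]
Replacing $u$ by $\max(u,v-m)$ in $O$ would then give a competitor in (3.4) which exceeds $u$ somewhere.
\end{proof}

\section*{\S4. Two maximum principles}

\subsection*{4.1. Preliminary}
In this section $w$ is a positive constant multiple of $u$. We consider functions of the form
\[
A=J+Zw,
\]
where $J$ is a holomorphic function and $Z$ is a holomorphic vector field of type $(1,0)$, both defined near $\ov W$. The first lemma says that $A$ may be treated as if it were holomorphic.

\begin{stmt}{Lemma 4.2}
Let $O\subset W$ be open, and assume that $A\neq0$ on $\ov O$. Let $\theta\in\mathcal C(\ov O)$ be such that $\theta+kw$ is psh in $O$ for some real $k$. Then $\log|A|^2+\theta$ attains its maximum on $\partial O$.
\end{stmt}

\begin{proof}
In this proof only, constants may depend on all the data except the parameter $\epsilon$. Choose smooth radial probability densities $\mu,\nu$ with compact support such that $\mu+|\nabla\mu|\le C\nu$. Let $w_\epsilon$ and $\widetilde w_\epsilon$ be the corresponding regularizations of $w$ at scale $\epsilon$. Put $A_\epsilon=J+Zw_\epsilon$, so that $A_\epsilon\to A$ uniformly on $\ov O$.

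Fix a unit vector $\xi$ and put $\ell=L\widetilde w_\epsilon(\xi)$. As $Lw(\xi)$ is a nonnegative function,
\[
Lw_\epsilon(\xi)\le C\ell,\qquad|\nabla(Lw_\epsilon(\xi))|\le C\ell/\epsilon .
\]
The form $Lw_\epsilon$ is semipositive and bounded, so the Cauchy--Schwarz inequality gives $|\partial_{z_j}\bar\partial_\xi w_\epsilon|\le C\ell^{1/2}$. Consequently
\[
|\partial_\xi A_\epsilon|\le C,\qquad|\bar\partial_\xi A_\epsilon|\le C\ell^{1/2},\qquad|\partial_\xi\bar\partial_\xi A_\epsilon|\le C\ell/\epsilon+C\ell^{1/2}.
\]
It follows that on $\ov O$, for small $\epsilon$,
\[
L\big(\log|A_\epsilon|^2\big)(\xi)=2\operatorname{Re}\Big(\frac{\partial_\xi\bar\partial_\xi A_\epsilon}{A_\epsilon}-\frac{\partial_\xi A_\epsilon\ \bar\partial_\xi A_\epsilon}{A_\epsilon^2}\Big)\ge-\frac{C'\ell}{\epsilon}-\epsilon ,\tag{4.3}
\]
with some $C'>0$. Therefore
\[
v_\epsilon=\log|A_\epsilon|^2+\epsilon|\pi|^2+(C'/\epsilon)\,\widetilde w_\epsilon+\theta+kw
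\]
is psh in $O$. By Lemma~3.5\,(iii), the function $v_\epsilon-(C'/\epsilon+k)w$ attains its maximum on $\partial O$ when $\epsilon$ is small. Since $w$ is $\mathcal C^{1,1}$ and $\nu$ is radial, $\widetilde w_\epsilon-w=O(\epsilon^2)$. Hence this function converges uniformly to $\log|A|^2+\theta$.
\end{proof}

\begin{stmt}{Lemma 4.4}
Let $x_0\in W$ with $|\pi(x_0)|\le1/2$, and put
\[
V=\{x\in W:\ |\pi(x)-\pi(x_0)|<1/8\}.
\]
Let $F=|A|^2e^{-Nw}$ with $N\in\R$, let $\theta$ be $\mathcal C^{1,1}$ near $\ov V$, and let $M\ge1$. Assume that:
\begin{itemize}
\item[\bf (a)] $F\le1$ at the points of $\ov V$ lying on the top of $W$;
\item[\bf (b)] $\theta\le\theta(x_0)+M$ on $V$;
\item[\bf (c)] for some $k$, the function $\theta+kw$ is psh on $V$, and $L(\theta+kw)\ge F/M$ almost everywhere on the part of $V$ where $|\pi(x)-\pi(x_0)|\ge1/16$.
\end{itemize}
Then $F(x_0)$ is bounded by a constant depending only on $M$.
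\end{stmt}

\begin{proof}
Take a smooth function $\chi_0:\C^2\to[0,1]$ which equals $1$ on $B(\pi(x_0),1/16)$ and is positive exactly on $B(\pi(x_0),1/8)$. Put $\beta=-2\log\chi_0\circ\pi$. Then $\beta\ge0$ and $L\beta\le C_1e^\beta$, with $C_1$ absolute. Set
\[
\Psi=\log F+\theta-\theta(x_0)-\beta,\qquad T=M+\log(1+C_1M).
\]
Suppose that $O=\{x\in V:\Psi(x)>T\}$ is nonempty. By (a), (b) and the blow-up of $\beta$, its closure lies in $V$. So $\Psi=T$ on $\partial O$.

On $\ov O$ we have $F\ge C_1Me^\beta$. By (c), the function $\theta-\beta+kw$ is therefore psh in $O$. Lemma~4.2, applied with $\theta-\beta-Nw$ in place of $\theta$, gives $\Psi\le T$ in $O$, which is absurd. Hence $\log F(x_0)=\Psi(x_0)\le T$.
\end{proof}

\section*{\S5. Discs generated by the flow of a peak function}

\subsection*{5.1. Choice of a steep point}
In this section, $c$ and $C$ denote positive constants depending only on $\sigma$.

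Since $\sigma_K(p)>\sigma$, there are arbitrarily small $\varepsilon>0$ and vectors $y$ with $|y|<\varepsilon/\sigma$ and $p+y\notin\wh{K^\varepsilon}$. Fix such a pair with $\varepsilon/\sigma\le\varepsilon_0/2$. By Lemma~3.5\,(ii), for large $\lambda$ the function $\log u$ increases by more than $\sigma\lambda|y|$ from $p$ to $p+y$. So the segment between these points contains a point $q$ with
\[
|\nabla u(q)|\ge\sigma\lambda\,u(q),\qquad u(q)\le e^{\lambda|y|+1}.\tag{5.2}
\]
The second inequality comes from (F3) and Lemma~3.5\,(ii). In particular $q\in W$ and $|\pi(q)|<1/8$.

We put $w=a\,u/u(q)$, where $a=a(\sigma)\ge1$ is chosen in the next lemma. On the top of $W$ we have $w\ge e^{\lambda\varepsilon_0/2}/(2e)$. Consequently
\[
r^{-2}e^{-w}\longrightarrow0\quad\text{on the top of }W,\text{ uniformly as }\lambda\to\infty.\tag{5.3}
\]

\begin{stmt}{Lemma 5.4}
For a suitable $a$, there is a holomorphic function $P$ on $E'=\pi^{-1}(B(0,1))$ such that
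\[
\int_{E'}|P|^2e^{-w}\,dV\le Cr^2,\qquad|dP(q)|\ge1/r .
\]
\end{stmt}

\begin{proof}
After a unitary change of coordinates, the gradient of $u$ at $q$ lies in the $z_1$-direction. Put $R=3/(c_0\sigma)$, and
\[
v(\zeta)=u\big(q+(r\zeta,0)\big)/u(q),\qquad|\zeta|\le R .
\]
This function is positive and subharmonic. It satisfies
\[
v(0)=1,\qquad|\nabla v|\le v,\qquad|\nabla^2v|\le v,\qquad|\nabla v(0)|\ge3/R .
\]
The functions with these properties form a compact subset of $\mathcal C^1(\{|\zeta|\le R\})$. None of them is harmonic, since Harnack's inequality would give $|\nabla v(0)|\le2/R$. Let $H$ be the harmonic function equal to $v$ on $|\zeta|=R$. By the strong maximum principle and compactness, $H-v\ge c$ on $|\zeta|\le R/2$. We choose $a=\max(1,5/c)$. Then
\[
0\le aH-w\le ae^R\ \text{ for }|\zeta|\le R,\qquad aH-w\ge5\ \text{ for }|\zeta|\le R/2 .
\]

Let $\Gamma$ be the curve in $E'$ on which $z_2=z_2(q)$; it contains the disc $|\zeta|\le R$. The function
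\[
\eta=2\log(|\zeta|^2/R^2)+|\zeta|^2/R^2-2
\]
satisfies $\eta\le-1$ on this disc and $\eta>-5$ on $|\zeta|=R/2$. Define a weight $\omega$ on $\Gamma$ by
\[
\omega=\begin{cases}aH+\eta&\text{for }|\zeta|\le R/2,\\ \max(w,\,aH+\eta)&\text{for }R/2\le|\zeta|<R,\\ w&\text{on the rest of }\Gamma.\end{cases}
\]
It is subharmonic, and $\omega\le w+C$. On $0<|\zeta|<R/2$ it is smooth, with $\omega_{\zeta\bar\zeta}=R^{-2}$.

Write $aH=2\operatorname{Re}h$ with $h$ holomorphic. Let $\chi_1$ be a cutoff supported in $|\zeta|<R/2$ and equal to $1$ on $|\zeta|\le R/4$. H\"ormander's estimate ([De], Chapter~VIII) gives a solution of $\bar\partial s=\bar\partial(\chi_1\zeta e^h)$ on $\Gamma$ such that
\[
\int_\Gamma|s|^2e^{-\omega}\le R^2\int_\Gamma\big|\partial_{\bar\zeta}(\chi_1\zeta e^h)\big|^2e^{-\omega}\le Cr^2,
\]
the area being measured in the coordinate $z_1$. Near $q$, the function $s$ is holomorphic and $e^{-\omega}$ is comparable to $|\zeta|^{-4}$. Hence $s=O(\zeta^2)$.

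So $P=\chi_1\zeta e^h-s$ is holomorphic on $\Gamma$. It satisfies $\int_\Gamma|P|^2e^{-w}\le Cr^2$ and $|P_{z_1}(q)|=|e^{h(0)}|/r\ge1/r$. Finally, $E'$ is Stein and $|z_2-z_2(q)|\le2$ on it. The Ohsawa--Takegoshi theorem ([OT], [De$'$]) extends $P$ from $\Gamma$ to $E'$, multiplying the weighted $L^2$ norm by at most an absolute constant.
\end{proof}

We now put $Y=r\,(P_{z_2}\partial_{z_1}-P_{z_1}\partial_{z_2})$. The next lemma is the central estimate of the paper.

\begin{stmt}{Lemma 5.5}
For large $\lambda$,
\begin{align}
|P|^2+r^2|dP|^2&\le Ce^{3w}&&\text{on }W\cap\{|\pi|\le1/2\},\tag{5.6}\\
|Yw|^2&\le Ce^{7w}&&\text{on }W\cap\{|\pi|\le1/4\}.\tag{5.7}
\end{align}
\end{stmt}

\begin{proof}
Put $f=|P|^2e^{-w}$. For $x\in\ov W$, Lemma~3.5\,(i) gives $w\le2w(x)$ on the ball $B(x,r)$. By Cauchy's estimates,
\[
|P(x)|^2+r^2|dP(x)|^2\le Ce^{2w(x)}\,r^{-4}\int_{B(x,r)}f\,dV.\tag{5.8}
\]
Let $A$ be one of $P$, $rP_{z_1}$, $rP_{z_2}$, and put $F=|A|^2e^{-3w}$. By (5.8) and Lemma~5.4, $F\le Cr^{-2}e^{-w}$. So condition (a) of Lemma~4.4 follows from (5.3).

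Given $x_0\in W$ with $|\pi(x_0)|\le1/2$, put
\[
\theta(x)=r^{-2}\int f(x')\,\log\big(r^2+|\pi(x)-\pi(x')|^2\big)\,dV(x'),
\]
where we integrate over the points $x'\in E'$ with $|\pi(x')-\pi(x_0)|\ge1/32$. This function is smooth and psh. As $r^{-2}\int f\le C$, we have $\theta\le C$ on $W$ and $\theta(x_0)\ge-C$. This gives (b).

The Levi form of $\log(r^2+|z|^2)$ is at least $1/(4r^2)$ for $|z|\le r$. Hence, when $|\pi(x)-\pi(x_0)|\ge1/16$,
\[
L\theta(x)\ge\tfrac14\,r^{-4}\int_{B(x,r)}f\,dV\ge cF(x).
\]
This gives (c), and Lemma~4.4 proves (5.6).

For (5.7), take $A=Yw$ and $F=|Yw|^2e^{-7w}$, and let $|\pi(x_0)|\le1/4$. Then (5.6) holds on $\ov V$. It gives $F\le Cr^{-2}w^2e^{-4w}$ there, so that (a) follows again from (5.3). Put
\[
\theta=e^{-w}+|P|^2e^{-3w},\qquad D=dP-3P\,\partial w .
\]
By (5.6), $0\le\theta\le C$ on $V$, which is (b). Almost everywhere,
\[
L\theta(\xi)=e^{-w}|\partial w(\xi)|^2+e^{-3w}|D(\xi)|^2-\big(e^{-w}+3|P|^2e^{-3w}\big)\,Lw(\xi).
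\]
So for a large enough $k$,
\[
L(\theta+kw)(\xi)\ge e^{-3w}\big(|\partial w(\xi)|^2+|D(\xi)|^2\big).\tag{5.9}
\]
On the other hand, $Yw=r\det(\partial w,dP)=r\det(\partial w,D)$. Compute this determinant in an orthonormal basis whose first vector is $\xi$. Using $r|\partial w|\le w$ and $r|D|\le C(1+w)e^{3w/2}$, we get
\[
|Yw|^2\le r^2\big(|\partial w(\xi)|\,|D|+|\partial w|\,|D(\xi)|\big)^2\le Ce^{4w}\big(|\partial w(\xi)|^2+|D(\xi)|^2\big).
\]
Together with (5.9), this shows that $L(\theta+kw)\ge cF$ on $V$. Thus (c) holds, and Lemma~4.4 proves (5.7).
\end{proof}

\subsection*{5.10. End of proof of Proposition~3.2}
On the open set
\[
\{x\in W:\ |\pi(x)|<1/4,\ w(x)<a+1\}
\]
we have $|Y|\le C$ and $|Yw|\le C$, by Lemma~5.5. Consider the holomorphic integral curve $\zeta\mapsto x(\zeta)$ of $Y$ with $x(0)=q$. As long as it stays in this set, $\pi\circ x$ and $w\circ x$ are $C$-Lipschitz. Since $|\pi(q)|<1/8$ and $w(q)=a$, the curve remains in a compact subset of this set for $|\zeta|<c$. It is therefore defined on the whole disc $|\zeta|<c$.

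The map $g(\zeta)=x(c\zeta)$ sends $\Delta$ into $W$. By Lemma~5.4 and (5.2), it satisfies
\[
g(0)=q,\qquad|g'(0)|\ge c,\qquad|g'|\le C,\qquad\lambda^{-1}\log u\circ g\le|y|+C/\lambda.\tag{5.11}
\]
Now let $y\to0$, choosing $\lambda\to\infty$ large enough at each step. The discs stay in the compact set $\{\psi\le1/2\}$. So a subsequence converges to a disc $g_\infty$ in $U$, with $g_\infty(0)=p$ and $|g_\infty'(0)|\ge c$.

The functions $\lambda^{-1}\log u$ are equicontinuous on $G$. By (5.11), they have $\limsup\le0$ at each point of $g_\infty(\Delta)$. By Lemma~3.5\,(ii), this point lies in $\wh{K^s}$ for all small $s>0$, hence in $\wh K$. This proves Proposition~3.2. \qed

\section*{\S6. From local discs to attached discs: proof of Theorem~1.2}

\subsection*{6.1. A quantitative statement}
We denote by $\operatorname{meas}$ the normalized length on the unit circle. Inequality (6.3) below is a form of attachment which survives passage to the limit.

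\begin{stmt}{Theorem 6.2}
Let $K\subset E$ be compact, let $\tau\in(0,1)$, and let $p\in\wh K$ satisfy $\sigma_K(p)\ge\tau$. Let $\varrho\ge0$ be a $1$-Lipschitz function on $\C^2$ with $\varrho(\pi(p))>0$. Assume that the component $U$ of $\{\varrho\circ\pi>0\}$ containing $p$ does not meet $K$.

Then there is a holomorphic map $g:\Delta\to U\cap\partial\wh K$ with $g(0)=p$ such that $\gamma=\pi\circ g$ satisfies $|\gamma'(0)|\ge c(\tau/2)\,\varrho(\gamma(0))$ and, for all $s,\sigma\in(0,1)$,
\[
\operatorname{meas}\big\{e^{i\alpha}:\ (1-s^2)|\gamma'(se^{i\alpha})|<c(\sigma)\,\varrho(\gamma(se^{i\alpha}))\big\}\le\frac{\log\tau}{\log\sigma}.\tag{6.3}
\]
\end{stmt}

We first check that the curve through a point of positive slope is unique.

\begin{stmt}{Lemma 6.4}
If $\sigma_K(x)>0$, then $\wh K$ contains at most one germ of complex curve at $x$.
\end{stmt}

\begin{proof}
Otherwise $\wh K$ contains a singular germ, namely the union of two distinct ones. In suitable coordinates centered at $x$, it is the zero set of a reduced Weierstrass polynomial $Q(z_1,z_2)$ over $|z_1|\le b$, with $dQ(0)=0$. We may assume that the roots of $Q$ are simple over $|z_1|=b$.

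There is then $\eta>0$ such that, for small $\varepsilon$ and $|m|\le\eta\varepsilon$, the part of the curve $\{Q=m\}$ over $|z_1|=b$ lies within $\varepsilon$ of $\{Q=0\}$. By (F3) and the maximum principle, the whole curve $\{Q=m\}$ over $|z_1|\le b$ lies in $\wh{K^\varepsilon}$. As $Q=O(|z|^2)$, these curves cover a ball centered at $x$ of radius $\eta'\sqrt\varepsilon$, with $\eta'>0$ fixed. Hence $\sigma_K(x)=0$.
\end{proof}

\subsection*{6.5. Proof of Theorem~6.2}
Consider the set of all irreducible germs of complex curves contained in $\wh K\cap U$. With local normalizations as charts, it is a one-dimensional complex manifold mapping holomorphically to $\wh K\cap U$. Every nonconstant holomorphic disc in $\wh K\cap U$ lifts to it.

By Proposition~3.2, there is such a germ at $p$. Let $\mathcal L$ be the connected component containing it. Since $\pi$ gives a bounded nonconstant holomorphic map on $\mathcal L$, the universal covering of $\mathcal L$ is $\Delta$. We obtain $g:\Delta\to\wh K\cap U$ with $g(0)=p$.

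Suppose that $\sigma_K(g(\zeta))>\sigma$. Apply Proposition~3.2 at $g(\zeta)$ with $d=\varrho(\gamma(\zeta))$. By Lemma~6.4, the resulting disc lifts to $\mathcal L$. So it has the form $g\circ\phi$, with $\phi:\Delta\to\Delta$ holomorphic and $\phi(0)=\zeta$. The Schwarz--Pick lemma gives
\[
(1-|\zeta|^2)\,|\gamma'(\zeta)|\ge c(\sigma)\,\varrho(\gamma(\zeta)).\tag{6.6}
\]
Taking $\zeta=0$ and $\sigma=\tau/2$ gives the bound on $\gamma'(0)$.

Choose $\varepsilon_j\to0$ with $\varepsilon_j/d_{\varepsilon_j}(p)\to\sigma_K(p)$. By (F4), the functions $\log(\varepsilon_j/d_{\varepsilon_j}\circ g)$ are subharmonic on $\Delta$, and they are nonpositive. Let $m$ be their upper limit, so that $m\le\log\sigma_K\circ g$. By Fatou's lemma, the mean of $m$ on each circle $|\zeta|=s$ is at least $\log\tau$. So the part of this circle where $m\le\log\sigma$ has measure at most $\log\tau/\log\sigma$. With (6.6), this proves (6.3).

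Finally, $\sigma_K\circ g>0$ almost everywhere. Hence $g$ takes its values in the closed set $\partial\wh K$. \qed

\begin{stmt}{Lemma 6.7}
A bounded holomorphic map $\gamma:\Delta\to\C^2$ satisfying \textup{(6.3)} is attached to $\{\varrho=0\}$.
\end{stmt}

\begin{proof}
By Parseval's identity and dominated convergence, $(1-s^2)\gamma'(se^{i\alpha})\to0$ in $L^2$ as $s\to1$. So, for each $\eta>0$, (6.3) gives
\[
\limsup_{s\to1}\ \operatorname{meas}\{e^{i\alpha}:\ \varrho(\gamma(se^{i\alpha}))>\eta\}\le\log\tau/\log\sigma .
\]
Letting $\sigma\to0$, we see that $\varrho(\gamma(se^{i\alpha}))\to0$ in measure. As the radial limits of $\gamma$ exist almost everywhere, the lemma follows.
\end{proof}

\subsection*{6.8. Proof of Theorem~1.2}
The hypothesis says that $\sigma_K(p)>0$. Apply Theorem~6.2 and Lemma~6.7 with $E=\C^2$ and $\varrho=\dist(\cdot,K)$. \qed

\section*{\S7. End of proof of Theorem~1.1}

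\subsection*{7.1. Choice of the parameters}
We may assume that $\varphi$ is $1$-Lipschitz. If $D_t$ is disconnected, $E_t$ is the disjoint union of the envelopes of its components. It is a Stein Riemann domain containing $D_t$, and we write $\delta_t$ for its boundary distance. For $s<t$, the inclusion $D_s\subset D_t$ extends to a map $\iota:E_s\to E_t$ commuting with the projections, and $\delta_t\circ\iota\ge\delta_s$.

Moreover, $E_t$ is the union of the sets $\iota(E_s)$, $s<t$. Indeed, the direct limit of these $E_s$ is a Riemann domain to which all of $\mathcal O(D_t)$ extends. Its function $-\log\delta$ is the decreasing limit of the psh functions $-\log\delta_s$. By Oka's theorem this domain is Stein, hence equal to $E_t$.

Fix a rational $s_0$. For $x_0\in E_{s_0}$, the function $R(s)=\delta_s(\iota x_0)$ is nondecreasing for $s>s_0$. It therefore has a finite derivative almost everywhere. Apply Fubini's theorem and let $s_0$ vary. We find that, for almost every $t$, almost every $x\in E_t$ is the image of some $x_0$ for which $R'(t)$ is finite.

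We fix such a pair $(t,x)$, and write $E=E_t$, $\delta=\delta_t$ and $R=R(t)$. There are $L>1$ and a sequence $s_j\uparrow t$ such that
\[
R-R(s_j)<L\,(t-s_j).\tag{7.2}
\]
Let $b=\pi(x)+Re$ be a contact point of $x$ with $\varphi(b)\ne t$. Put $x(\ell)=x+\ell e$ for $0\le\ell<R$, so that $\delta(x(\ell))=R-\ell$.

\subsection*{7.3. Hulls approaching the contact point}
For $s<t$, let $X_s$ be the $\mathcal O(E)$-hull of the compact set $\{\varphi\le s\}\subset D_t\subset E$. These hulls have three properties.
\begin{itemize}
\item[\bf (i)] $\delta\ge t-s$ on $X_s$, by (F1).
\item[\bf (ii)] If $s+\varepsilon<t$, the hull of the $\varepsilon$-neighborhood of $\{\varphi\le s\}$ lies in $X_{s+\varepsilon}$. By (F3), so does the $\varepsilon$-neighborhood of $X_s$.
\item[\bf (iii)] $\iota(E_s)\subset X_s$, because the extension of a function from $D_s$ to $E_s$ takes no new values.
\end{itemize}

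Define $H(\ell)=\inf\{s<t:\ x(\ell)\in X_s\}$. By (iii), $H(\ell)\le s_j$ for $\ell<R(s_j)$. Since $R(s_j)\to R$, we have $H<t$ on $[0,R)$. By (ii), $H$ is continuous. By (i), $t-H(\ell)\le R-\ell$. So $H$ extends continuously to $[0,R]$ with $H(R)=t$, and in particular $R(s_j)<R$.

As in F.~Riesz's rising sun lemma, let $\ell_j$ minimize $H(\ell)-\ell/L$ on $[R(s_j),R]$. By (7.2), the value of this function at $R(s_j)$ is smaller than its value at $R$. Hence $\ell_j<R$. Put $p_j=x(\ell_j)$ and $t_j=H(\ell_j)$. Then
\[
H(\ell)\ge t_j+(\ell-\ell_j)/L\qquad\text{for }\ell_j\le\ell\le R.\tag{7.4}
\]
We have $\pi(p_j)\to b$ and $t_j\uparrow t$ along a subsequence, and $p_j\in X_{t_j}$ by (F1).

Let $K_j=\{\varphi\le t_j\}$. For small $\varepsilon$, (7.4) shows that $x(\ell_j+2L\varepsilon)\notin X_{t_j+\varepsilon}$. We combine this with (ii), and we also take $\ell=R$ in (7.4). This gives
\[
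\sigma_{K_j}(p_j)\ge\tau:=1/(2L),\qquad\delta(p_j)\le L\,(t-t_j).\tag{7.5}
\]

\subsection*{7.6. Passage to the boundary}
Put $\varrho_j=|\varphi-t_j|$. For large $j$ we have $\varrho_j(\pi(p_j))>0$. We claim that the component $U_j$ of $\{\varrho_j\circ\pi>0\}$ containing $p_j$ does not meet $K_j$, again for large $j$.

Indeed, a component of $D_{t_j}\subset E$ is both open and closed in $\{\varrho_j\circ\pi>0\}$. So if $U_j$ meets $K_j$, then $p_j\in D_{t_j}$, and hence $\delta(p_j)\ge|\varphi(\pi(p_j))-t|$. The left side tends to $0$, while the right side tends to $|\varphi(b)-t|>0$. This proves the claim.

Theorem~6.2 now provides discs $g_j:\Delta\to X_{t_j}$ with $g_j(0)=p_j$. The maps $\gamma_j=\pi\circ g_j$ take their values in the convex hull of $\ov{D_t}$. A subsequence converges locally uniformly to a map $\gamma$ with
\[
\gamma(0)=b,\qquad|\gamma'(0)|\ge c(\tau/2)\,|\varphi(b)-t|>0 .
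\]
The sets in (6.3) are defined by strict inequalities, and $\tau$ does not depend on $j$. By Fatou's lemma, $\gamma$ satisfies (6.3) with $\varrho=|\varphi-t|$. By Lemma~6.7, it is attached to $\Sigma_t$.

It remains to see that $\gamma$ is a boundary disc. The function
\[
v_j=\log\big(\delta\circ g_j/(t-t_j)\big)
\]
is superharmonic on $\Delta$, because $E$ is Stein. It is nonnegative by (i), and $v_j(0)\le\log L$ by (7.5). Thus $\int_\Delta v_j$ is bounded, and since $t-t_j\to0$, we have $\delta\circ g_j\to0$ in measure. Now $\delta$ is $1$-Lipschitz along paths and the derivatives $\gamma_j'$ are locally bounded. So the functions $\delta\circ g_j$ are equicontinuous, and they tend to $0$ locally uniformly. This completes the proof of Theorem~1.1. \qed

\section*{\S8. Proof of Corollary~1.3}

\subsection*{8.1. Level sets of a Lipschitz function}
Let $h$ be locally Lipschitz on an open subset of $\C^2$. By the coarea formula, for almost every $t$, the function $h$ is differentiable with $\nabla h\ne0$ at $\mathsf H^3$-almost every point of $\{h=t\}$. This level set contains the boundary of $\{h\le t\}$.

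The values of $h$ at its local minima form a countable set. If $t$ is not one of them, every ball centered on the boundary of $\{h\le t\}$ meets both $\{h<t\}$ and $\{h>t\}$. The boundary then has positive $\mathsf H^3$-measure in this ball. So the density assertion follows from (a) and (b).

\subsection*{8.2. Proof of (a)}
Put $h(x)=\min\{\varepsilon\ge0:\ x\in\wh{K^\varepsilon}\}$. By (F3), $h$ is $1$-Lipschitz. Suppose that $h(p)=\varepsilon$, that $p\notin K^\varepsilon$ and that $\nabla h(p)\ne0$. Then the hypothesis of Theorem~1.2 holds for the compact set $K^\varepsilon$ at $p$. We conclude by \S8.1. \qed

\subsection*{8.3. Proof of (b)}
Let $\rho$ be a strictly psh defining function of $\Omega$, and extend $f$ to a $\mathcal C^2$ function on $\C^2$. Choose $A>0$ and a thin neighborhood $E=\{\rho<\eta\}$ of $\ov\Omega$ on which both functions $A\rho\pm f$ are strictly psh and $L$-Lipschitz. For subsets of $\ov\Omega$, the $\mathcal O(E)$-hull is the $\mathcal O(\ov\Omega)$-hull. Since $A\rho+f$ is psh, $\wh K_s\cap\partial\Omega=K_s$. We claim that
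\[
Z_s:=\{z\in\ov\Omega:\ f-A\rho\le s\}\subset\wh K_s.\tag{8.4}
\]

Through each point of $Z_s\cap\Omega$ passes a germ of complex curve contained in $Z_s$. One takes the zero set of the Levi polynomial of $A\rho-f$, or any line if this polynomial vanishes. Let $F\in\mathcal O(E)$, and consider the compact set where $|F|$ attains its maximum over $Z_s$. Take a point of this set farthest from the origin. If it lay in $\Omega$, the germ through it would lie in the same set, contradicting the strict subharmonicity of $|z|^2$ on the germ. So the maximum is attained on $Z_s\cap\partial\Omega=K_s$, and (8.4) follows.

Next, let $Y$ be the hull of $K_s^\varepsilon$, with $\varepsilon$ small. On $Y$ we have $A\rho+f\le s+L\varepsilon$, so that $Y\cap\partial\Omega\subset K_{s+L\varepsilon}$. By (8.4), $K_s^\varepsilon\cap\ov\Omega\subset\wh K_{s+L\varepsilon}$. Rossi's local maximum principle ([St], \S2.1), applied in $\Omega\setminus K_s^\varepsilon$, now yields
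\[
\wh{K_s^\varepsilon}\cap\Omega\subset\wh K_{s+L\varepsilon}.\tag{8.5}
\]

By (8.5) and (F3), the function $h(z)=\min\{s:z\in\wh K_s\}$ is locally Lipschitz in $\Omega$. Suppose that $h(p)=t$ and $\nabla h(p)\ne0$. Then (8.5) also gives $\sigma_{K_t}(p)>0$. Apply Theorem~6.2 and Lemma~6.7 with $\varrho=\dist(\cdot,\partial\Omega)$. We obtain a nonconstant disc in $\Omega\cap\partial\wh K_t$, centered at $p$ and attached to $\wh K_t\cap\partial\Omega=K_t$.

None of its radial limits on $\partial\Omega$ satisfies $f<t$. Indeed, by (8.4), all points of $\Omega$ near such a limit are interior to $\wh K_t$. So the disc is attached to $\{f=t\}$, and we conclude by \S8.1. \qed

\section*{\S9. An example of an exceptional domain}

We show that the words ``almost every $t$'' cannot be deleted from Theorem~1.1. Let $\mathbb B$ be the unit ball. Let $K\subset\partial\mathbb B$ be a compact set such that $\wh K\ne K$ and $\wh K$ contains no analytic disc (\emph{see} [DL] and the introduction of [Du]). Choose $\eta>0$ such that $\wh K$ meets $\{|z|<1-2\eta\}$. Let $D$ be the union of the components of $\{1-\eta<|z|<1\}\setminus\wh K$ which are adjacent to $\partial\mathbb B\setminus K$.

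By the extension theorem quoted after Corollary~1.3, the envelope of $D$ is $\mathbb B\setminus\wh K$. Put $\varphi=\dist(\cdot,D)-\dist(\cdot,\C^2\setminus D)$, so that $D_0=D$. The hull $\wh K$ has empty interior. Hence there is a nonempty open set of points of $\mathbb B\setminus\wh K$ whose contact points lie in $\wh K\setminus\ov D$. A boundary disc centered at such a contact point would lie in $\wh K$, which is impossible. So $t=0$ is exceptional.

By Theorem~1.2, $\sigma_K$ vanishes identically on $\wh K\setminus K$ in this example. By Theorem~1.1, attached boundary discs reappear in the envelope of almost every parallel domain of $D$, wherever that envelope has a free boundary.

\section*{\S10. References}

\begin{small}
\begin{itemize}
\item[{[BG]}] E.~Bedford, B.~Gaveau, \emph{Envelopes of holomorphy of certain $2$-spheres in $\C^2$}, Amer. J. Math. 105 (1983), 975--1009.
\item[{[BKa]}] E.~Bedford, M.~Kalka, \emph{Foliations and complex Monge--Amp\`ere equations}, Comm. Pure Appl. Math. 30 (1977), 543--571.
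\item[{[BK]}] E.~Bedford, W.~Klingenberg, \emph{On the envelope of holomorphy of a $2$-sphere in $\C^2$}, J. Amer. Math. Soc. 4 (1991), 623--646.
\item[{[BT]}] E.~Bedford, B.~A.~Taylor, \emph{The Dirichlet problem for a complex Monge--Amp\`ere equation}, Invent. Math. 37 (1976), 1--44.
\item[{[Be]}] R.~Berman, \emph{Bergman kernels and equilibrium measures for line bundles over projective manifolds}, Amer. J. Math. 131 (2009), 1485--1524.
\item[{[DT]}] G.~Della Sala, G.~Tomassini, \emph{Levi equation and local maximum property}, arXiv:2409.05776.
\item[{[De]}] J.-P.~Demailly, \emph{Complex analytic and differential geometry}, online book.
\item[{[De$'$]}] J.-P.~Demailly, \emph{On the Ohsawa--Takegoshi--Manivel $L^2$ extension theorem}, Progr. Math. 188, Birkh\"auser, 2000, 47--82.
\item[{[Du]}] R.~Dujardin, \emph{Wermer examples and currents}, Geom. Funct. Anal. 20 (2010), 398--415.
\item[{[DG]}] J.~Duval, D.~Gayet, \emph{Riemann surfaces and totally real tori}, arXiv:0910.2139.
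\item[{[DL]}] J.~Duval, N.~Levenberg, \emph{Large polynomial hull with no analytic structure}, Pitman Res. Notes Math. 366 (1997), 119--122.
\item[{[F]}] F.~Forstneri\v c, \emph{Polynomial hulls of sets fibered over the circle}, Indiana Univ. Math. J. 37 (1988), 869--889.
\item[{[H]}] L.~H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.
\item[{[J]}] B.~J\"oricke, \emph{Envelopes of holomorphy and holomorphic discs}, Invent. Math. 178 (2009), 73--118.
\item[{[K]}] N.~G.~Kruzhilin, \emph{Two-dimensional spheres on the boundaries of pseudoconvex domains in $\C^2$}, Math. USSR-Izv. 39 (1992), 1151--1187.
\item[{[MP]}] J.~Merker, E.~Porten, \emph{Characteristic foliations on maximally real submanifolds of $\C^n$ and envelopes of holomorphy}, arXiv preprint, January 2004.
\item[{[NRS]}] S.~Nemirovski, J.~Reppekus, N.~Shcherbina, \emph{Hulls and boundaries}, arXiv:2605.25800.
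\item[{[OT]}] T.~Ohsawa, K.~Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. 195 (1987), 197--204.
\item[{[P]}] E.~Poletsky, \emph{Holomorphic currents}, Indiana Univ. Math. J. 42 (1993), 85--144.
\item[{[Sh]}] N.~Shcherbina, \emph{On the polynomial hull of a graph}, Indiana Univ. Math. J. 42 (1993), 477--503.
\item[{[Sl]}] Z.~S\l odkowski, \emph{Polynomial hulls in $\C^2$ and quasicircles}, Ann. Scuola Norm. Sup. Pisa 16 (1989), 367--391.
\item[{[ST]}] Z.~S\l odkowski, G.~Tomassini, \emph{Weak solutions for the Levi equation and envelope of holomorphy}, J. Funct. Anal. 101 (1991), 392--407.
\item[{[Sz]}] G.~Stolzenberg, \emph{A hull with no analytic structure}, J. Math. Mech. 12 (1963), 103--111.
\item[{[St]}] E.~L.~Stout, \emph{Polynomial convexity}, Progr. Math. 261, Birkh\"auser, 2007.
\item[{[W]}] J.~Wermer, \emph{Polynomially convex hulls and analyticity}, Ark. Mat. 20 (1982), 129--135.
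\item[{[YY]}] Y.~Yang, Z.~You, \emph{Foliations and laminar currents for $C^2$ maximal plurisubharmonic functions}, arXiv:2610.28262.
\end{itemize}
\end{small}

\end{document}
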